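# Momentum broadening of a heavy quark in a strong magnetic field beyond the Born approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The momentum diffusion tensor of a heavy quark in a strongly magnetized quark-gluon plasma has so far been computed from a single screened gluon exchange. We show that this approximation fails in the strong-field limit for motion close to the field direction. Repeated scattering of lowest Landau level quarks generates powers of $\xi\simeq(N\alpha_s/4\pi)\ln(1/\alpha_s)\ln(\sqrt{eB}/T)$. We sum these Kondo logarithms to all orders and obtain the differential scattering rate in closed form, for any longitudinal and small transverse velocity, including the first subleading order in $1/\ln(1/\alpha_s)$. Diffusion transverse to the field is multiplied by $(1-\xi+\xi^2/3)/(1-\xi)^3$. The light quarks stay weakly coupled for $\xi<1/2$, and over this range the factor grows from 1 to $14/3$. A transverse velocity well above $T/\sqrt{eB}$ replaces that ratio in the logarithm. Pair creation then dominates, and the enhancement $(1-\xi)^{-4}$ grows from 1 to 16. At $\xi=0$ our formulas extend the known coefficients to oblique motion and correct the constant under the logarithm. For motion almost exactly along the field, one additive constant remains undetermined.

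**Keywords:** Heavy quarks, Langevin dynamics, Strong magnetic field, QCD Kondo effect

## I. Introduction

Non-central heavy ion collisions produce magnetic fields of hadronic strength [1]. Heavy quarks (HQs) are created early enough to experience these fields. Their motion through the plasma is described by a drag force and a momentum diffusion tensor [2], and both become anisotropic when the light quarks occupy the lowest Landau level (LLL).

Fukushima, Hattori, Yee and Yin [3] computed the static coefficients for $\alpha_seB\ll T^2\ll eB$. Li, Mamo and Yee [4] treated fast partons moving along and across the field, and identified a contribution from pair creation. Singh et al. [5] defined five diffusion coefficients for a moving HQ and estimated them at leading logarithmic order. Later work used hard thermal loop propagators [6], allowed an arbitrary field strength [7], and added a model string term to the propagator [8]. In all these calculations a light quark exchanges one dressed gluon with the HQ.

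A second exchange is not always a small correction. Color exchange with a heavy impurity produces Kondo logarithms [9,10], and Ozaki, Itakura and Kuramoto [11] showed that LLL quarks do so in a strong field. They followed a single coupling, integrated over transverse momentum, and located its Landau pole. Momentum diffusion depends on the distribution of transverse momentum transfer, which that coupling does not determine. Kondo correlations are also known to enhance the friction on atoms near metal surfaces [12]. To our knowledge they have not been included in HQ diffusion in a magnetic field.

In this work we solve the Kondo evolution in every LLL orbital and reconstruct the scattering rate. We also bound the other diagrams of the same order in the coupling. The main result is Eq. (18). It gives the quark contribution to all five coefficients of Ref. [5], to the off-diagonal coefficient for oblique motion, and to the drag, at all orders in the Kondo logarithm.

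Section II defines the coefficients and the expansion. Section III gives the Born rate with exact screening, and Section IV sums the repeated scatterings. The coefficients are presented in Section V, and Section VI concludes. Appendix A contains a gauge-invariant check of the first correction, and Appendix B contains the sums and integrals.

**Notations:** The field points along $z$. Bold momenta $\mathbf q,\mathbf k$ are transverse to it, with magnitudes $q,k$. There are $N$ colors, $C_F=(N^2-1)/2N$, and $g^2=4\pi\alpha_s$ is taken at the scale $\sqrt{eB}$. For a flavor of charge $q_fe$,

$$B_f=|q_feB|,\qquad u=\frac{q^2}{2B_f},\qquad m_f^2=\frac{\alpha_sB_f}{\pi},\qquad s_f(q)=m_f^2e^{-u}.$$

We write $m^2=\sum_fm_f^2$, $s=\sum_fs_f$ and

$$L_f=\ln\frac{2B_f}{m^2}-\gamma_E .$$

In estimates, $L\simeq\ln(1/\alpha_s)$ stands for any $L_f$. The label $\sigma=\pm$ denotes LLL quarks moving along $\pm z$, and $n$ is the Bose distribution.

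## II. Formalism: kicks on a heavy quark in a magnetized medium

The light quarks are massless and have zero chemical potential. The HQ moves on a straight line with velocity $(v_\perp,0,v_z)$. If $d\Gamma$ is the rate at which it gives momentum $(\mathbf q,q_z)$ to the medium, the drag force and diffusion tensor are

$$F^i=-\int d\Gamma\,q^i,\qquad \kappa^{ij}=\int d\Gamma\,q^iq^j. \tag{1}$$

The coefficients of Ref. [5] are two special cases.

*Case I: $\mathbf v\parallel\mathbf B$.*

$$\kappa^\parallel_{TT}=\kappa^{xx}=\kappa^{yy},\qquad \kappa^\parallel_{LL}=\kappa^{zz}. \tag{2}$$

*Case II: $\mathbf v\perp\mathbf B$.*

$$\kappa^\perp_{LT}=\kappa^{xx},\qquad\kappa^\perp_{TT}=\kappa^{yy},\qquad\kappa^\perp_{TL}=\kappa^{zz}. \tag{3}$$

Let $w=v_\perp/\sqrt{1-v_z^2}$ be the speed of the HQ in the frame where $v_z=0$. We take $T\ll\sqrt{eB}$ and $w\ll1$, with $|v_z|<1$ fixed. In that frame the energy transfer is at most $wq$. Reaching an excited Landau level then requires $u\gtrsim1/w^2$, so the Gaussian form factors suppress it by $e^{-1/w^2}$, up to powers.

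We define

$$\Lambda_*=\max(T,w\sqrt{eB}),\qquad Y=\ln\frac{\sqrt{eB}}{\Lambda_*},\qquad \epsilon=\frac{N\alpha_sY}{4\pi},\qquad \xi_f=\epsilon L_f . \tag{4}$$

The HQ mass is taken to infinity first. In particular, the recoil and cyclotron energies, of order $eB/M$, are far below $\Lambda_*$. We also require

$$\frac{N\alpha_sL}{4\pi}\ln\frac{\sqrt{eB}}{T}<\frac12 . \tag{5}$$

As shown below, this keeps the light quarks weakly coupled to each other.

The expansion is $\alpha_s\to0$ at fixed $\xi_f$, so that $\epsilon=O(1/L)$. We keep relative orders $1$ and $1/L$. We drop $1/L^2$, and $\alpha_s$ times any power of $L$. Scattering on thermal gluons adds terms of order $\alpha_s^2T^3L$ [3,5], which we do not recompute.

## III. Diffusion in the Born approximation

We use the gauge $\nabla_\perp\cdot\mathbf A_\perp=0$. LLL quarks couple only to the Euclidean components $A_\mu$ with $\mu=4,z$. At any temperature their polarization tensor is $s(k)(\delta_{\mu\nu}-k_\mu k_\nu/k_\parallel^2)$, where $k_\parallel^2=k_4^2+k_z^2$ [3,13].

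The quadratic action has eigenvalue $k_\parallel^2+k^2+s$ orthogonal to $k_\mu$ and eigenvalue $k^2$ along it. Hence

$$D_{\mu\nu}=\delta_{\mu\nu}U+\frac{k_\mu k_\nu}{k_\parallel^2}W,\qquad U=\frac1{k_\parallel^2+k^2+s},\qquad W=\frac1{k^2}-U. \tag{6}$$

After continuation to real frequency, the only singularity at spacelike momentum is the pole at $k_\parallel^2=0$. Its spectral function is

$$\rho^{\mu\nu}=2\pi\,\mathrm{sgn}(\omega)\,\delta(\omega^2-q_z^2)\,q_\parallel^\mu q_\parallel^\nu\,W(q),\qquad W(q)=\frac{s}{q^2(q^2+s)}. \tag{7}$$

With $v^\mu=(1,\mathbf v)$, the rate is

$$d\Gamma=g^2C_F\frac{d^4Q}{(2\pi)^4}\,2\pi\delta(v\cdot Q)\,[1+n(\omega)]\,v_\mu v_\nu\rho^{\mu\nu}.$$

On the branch $q_z=\sigma\omega$ we have $v\cdot q_\parallel=\omega(1-\sigma v_z)$. Integrating over $\omega$ and $q_z$ gives

$$\frac{d\Gamma}{d^2q}=\frac{\alpha_sC_F}{2\pi}\,W(q)\sum_\sigma v_\perp q_x\,[1+n(\omega_\sigma)],\qquad \omega_\sigma=\frac{v_\perp q_x}{1-\sigma v_z},\quad q_z=\sigma\omega_\sigma . \tag{8}$$

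References [3,4] have $s/(q^2+s)^2$ in place of $W$. That form results from expanding the propagator to first order in $\mathrm{Im}\,\Pi$, which is not allowed when $\mathrm{Im}\,\Pi$ is a delta function.

The residue in Eq. (7) can be checked with the dispersion relation for $D_{44}$. As $q_z\to0$, the weight $\int d\omega\,\rho^{00}/(2\pi\omega)$ must equal the difference between the high-frequency value $1/q^2$ and the static value $1/(q^2+s)$. Equation (7) satisfies this condition, which is the analog of the sum rule of Ref. [14].

## IV. Effect of repeated scattering

### A. Reduction to two dimensions

The interactions are invariant under boosts along the field, so we work in the frame $v_z=0$. The HQ is at $z=0$ and $\mathbf X=\mathbf wt$. The $\sigma$-movers have temperature $T_\sigma=T\sqrt{(1-\sigma v_z)/(1+\sigma v_z)}$, which is of order $T$.

Energies between $m$ and $\sqrt{eB}$ contribute only $O(L)$ to $Y$. This changes $\xi_f$ by a negligible $O(\alpha_sL^2)$, so it suffices to consider energies $\Lambda\ll m$.

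In the $(t,z)$ plane, a gluon mode of transverse momentum $k$ is a field of mass $k$, and the excited Landau levels have masses of order $\sqrt{eB}$ or more. Integrating out these fields gives operators that are local in $t$ and $z$, as in the reduction of Ref. [15]. Modes with $k\lesssim\Lambda$ are not heavy and are treated in Section IV C.

A two-dimensional fermion has dimension $1/2$. The only marginal operators are therefore quark bilinears at $z=0$ and four-quark operators, and chiral symmetry forbids backscattering. Gluon self-interactions and loops of massive fields produce irrelevant operators, or correct the marginal ones by $\alpha_s$ times logarithms of transverse scales. They produce no factor of $Y$.

A closed LLL loop carries a factor $\alpha_seB\sim m^2$, so bubbles must be summed as in Eq. (6). Each further loop then costs $\alpha_s$. Because the couplings are marginal, it gives at most one power of $Y$. All terms $(\alpha_sY)^n$ thus follow from the one-loop evolution in $Y$. Higher loops change the evolution kernel by $\alpha_s$ times powers of $L$.

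The term $\delta_{\mu\nu}U$ in Eq. (6) gives the interaction

$$H=\sum_{f,\sigma}S^a\,\psi_{f\sigma}^\dagger(0)\,t^a\lambda\,\psi_{f\sigma}(0),\qquad \lambda=\int\frac{d^2q}{(2\pi)^2}\,\mathcal V(q)\,e^{-u/2}\,e^{i\mathbf q\cdot(\mathbf R-\mathbf X)} . \tag{9}$$

Here $S^a$ is the HQ color, $\mathbf R$ is the guiding center operator of the light quark, and initially $\mathcal V=g^2/(q^2+s)$.

The coupling $\lambda$ is a matrix in the LLL. It is diagonal in the orbitals $j=0,1,\dots$ centered on the HQ. Let $\mathcal L_j$ be the Laguerre polynomials and $H_j$ the harmonic numbers. For $j\ll B_f/m^2$, Appendix B gives

$$\lambda_j=\frac{B_f}{2\pi}\int_0^\infty du\,e^{-u}\mathcal L_j(u)\,\mathcal V=\alpha_sh_j,\qquad h_j=L_f-H_j . \tag{10}$$

### B. Evolution of the coupling

We remove states in a shell of energy $d\Lambda$, following Anderson [16]. The density of states per orbital is $1/2\pi$. Particle and hole intermediate states, which are the box and crossed box diagrams, enter with opposite signs and opposite color orderings:

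$$\delta H=-\frac{dY}{2\pi}\,S^aS^b\,\psi^\dagger[t^a,t^b]\lambda^2\psi=\frac{N\,dY}{4\pi}\,S^a\psi^\dagger t^a\lambda^2\psi . \tag{11}$$

The last step uses $f^{abc}S^aS^b=\tfrac i2NS^c$. The square $\lambda^2$ is a matrix product, so it includes the magnetic phases of the two exchanges exactly. Each orbital evolves separately:

$$\frac{d\lambda_j}{dY}=\frac N{4\pi}\lambda_j^2,\qquad \lambda_j(Y)=\frac{\alpha_sh_j}{1-\epsilon h_j}. \tag{12}$$

The pole of $\lambda_0$ reproduces the exponent of the Kondo scale in Ref. [11].

To see where the evolution stops, take an incoming quark of energy $E$ and a first exchange $\mathbf k$. The sum over intermediate states is

$$\mathrm P\!\int\frac{dp}{4\pi}\,\frac{\tanh(p/2T_\sigma)}{p-E-\mathbf w\cdot\mathbf k}=\frac1{2\pi}\ln\frac{\sqrt{eB}}{\max(T,|E+\mathbf w\cdot\mathbf k|)}+O(1). \tag{13}$$

The relevant ranges are $m\lesssim k\lesssim\sqrt{eB}$ and $|E|\lesssim\Lambda_*$. Over these ranges the logarithm equals $Y+O(L)$, so Eq. (4) is accurate enough for all momentum transfers.

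The same two boxes renormalize the octet coupling $G$ between opposite movers. Initially $G=2\alpha_sh$ at a separation where the HQ coupling is $\alpha_sh$. The energy denominator is now $2p$, and each box receives two equal contributions, so $dG/dY=NG^2/4\pi$. Therefore

$$G=\frac{2\alpha_sh}{1-2\epsilon h}\,[1+O(1/L)] . \tag{14}$$

The two boxes have different magnetic phases [17]. This matters only for loop momenta of order $\sqrt{eB}$, and gives the indicated error.

The evolution of $G$ stops at $T$, which explains condition (5). It becomes strong at $\ln(\sqrt{eB}/T)\simeq2\pi/(N\alpha_sL)$. The ladder calculation of the dynamical quark mass [13] has the same exponent with $N$ replaced by $2C_F$. The pole of Eq. (12) lies at twice this value of the logarithm and is never approached.

### C. The remaining diagrams

We now examine the other one-loop corrections to the vertex, first at momentum transfer $q\gg m$.

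*A line $\delta_{\mu\nu}U$ with both ends on the same particle.* On the light quark it vanishes, because the current of a $\sigma$-mover is lightlike. On the HQ it is instantaneous on the time scale $1/\Lambda$ and gives no factor $Y$.

*A line $k_\mu k_\nu W/k_\parallel^2$.* If it carries the hard momentum, it is suppressed by $W/U\simeq s/q^2$. Otherwise, note that it is the propagator of a pure gauge field $A_\mu=\partial_\mu\theta$, with $\langle\theta\theta\rangle=W/k_\parallel^2$. Its attachments sum to color rotations of the two particles, and the vertex $S^at^a$ depends only on the relative rotation. Using $\int d^2k_\parallel/[(2\pi)^2k_\parallel^2]=Y/2\pi$, the vertex at transverse separation $b$ is multiplied by

$$1-\frac{NY}{2\pi}\Delta(b),\qquad \Delta(b)=g^2\!\int\!\frac{d^2k}{(2\pi)^2}\,W(k)\,[1-J_0(kb)]\simeq\frac{\alpha_s}2m^2b^2\ln\frac1{mb}. \tag{15}$$

For $b\sim1/q$ this is a relative correction $\epsilon m^2/q^2$, up to logarithms of $q/m$. The size of the orbit only limits $b$ from below by $1/\sqrt{eB}$.

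The cancellation at $k\to0$ in Eq. (15) holds for every set of diagrams related by gauge invariance. Transformations independent of the transverse position are an exact symmetry of the reduced theory, so $\theta$ enters singlet quantities only through its transverse gradient.

This symmetry also disposes of the modes with $k\lesssim\Lambda$. Their part that is not pure gauge is screened, and contributes $O(\Lambda^2/m^2)$. The unscreened polarization $\mathbf A_\perp$ has no coupling to LLL currents. No infrared logarithm of $\Lambda$ therefore arises from the transverse integrals.

*A closed quark loop with three or more legs.* At this order such a loop lies on the path of the hard momentum, since otherwise a second loop integration is needed. The diagram then has an additional factor $m^2$ and an additional hard propagator. Its relative size is again $\epsilon m^2/q^2$, up to logarithms of $q/m$.

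For $q\lesssim m$ all these diagrams are comparable to the boxes. Their transverse integrals, however, converge at $k\sim m$ and produce no factor $L$. They change $\mathcal V$ by a relative amount $O(\epsilon)$.

It remains to insert running couplings. The coupling $G$ reaches the HQ vertex only through a closed loop of opposite movers, and hence with a factor $m^2/k^2$. Under condition (5) it changes by a bounded factor for $k\gg m$ and by $O(\epsilon)$ for $k\sim m$. The estimates above thus persist along the evolution. Any mismatch in the soft cancellation of Eq. (15) is $O(\epsilon)$ and accumulates to $O(\epsilon^2)$.

Integrating the errors in $\mathcal V$ over $q$ in Eq. (10) shifts $h_j$ by $O(\epsilon)$. Consequently $\epsilon h_j$ in Eq. (12) is correct up to $O(\epsilon^2)$.

### D. The resummed rate

The Laguerre polynomials are orthonormal with weight $e^{-u}$, so Eq. (10) inverts to $\mathcal V=(2\pi/B_f)\sum_j\lambda_j\mathcal L_j(u)$. Inserting Eq. (12) and summing as in Appendix B gives, for $q\gg m$,

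$$\mathcal V(q,Y)=\frac{g^2}{q^2}\,\frac{1+O(\epsilon^2)+O(m^2/q^2)}{[1-\epsilon h_f(q)]^2}, \tag{16}$$

where

$$h_f(q)=\ln\Big(1+\frac{q^2}{m^2}\Big)-\frac12\big[\gamma_E+\ln u+e^uE_1(u)\big] \tag{17}$$

and $E_1$ is the exponential integral.

At the scale $\Lambda_*$ the couplings are $O(\alpha_sL)$ and no factor $Y$ remains, so the golden rule applies. For each flavor and direction it gives

$$\frac{d\Gamma}{d^2q}=\frac{1}{(2\pi)^2}\,\frac{C_F}2\,\frac{B_f}{2\pi}\,\mathcal V^2e^{-u}\,\frac{\omega}{2\pi}\,\frac1{1-e^{-\omega/T_\sigma}},\qquad \omega=\mathbf w\cdot\mathbf q .$$

With $\mathcal V=g^2/q^2$, a boost back to the plasma frame reproduces Eq. (8) at $q\gg m$. For $q\lesssim m$, Eq. (8) itself holds up to $O(\epsilon)$. Combining the two regions, we obtain

$$\boxed{\begin{aligned}\frac{d\Gamma}{d^2q}&=\frac{\alpha_sC_F}{2\pi}\,\mathcal W(q)\sum_\sigma v_\perp q_x\,[1+n(\omega_\sigma)],\\ \mathcal W(q)&=\sum_f\frac{s_f(q)}{q^2\,[q^2+s(q)]}\;\frac1{[1-\epsilon h_f(q)]^4}.\end{aligned}} \tag{18}$$

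The longitudinal transfer is still $q_z=\sigma\omega_\sigma$. The zero of $1-\epsilon h_f$ lies at exponentially large $u$, where $s_f$ is negligible, and is to be ignored.

The region $q\lesssim m$ supplies at most a fraction $O(1/L)$ of the moments in Eq. (1). Its $O(\epsilon)$ error is therefore $O(1/L^2)$ in the transport coefficients.

The golden rule presumes that color carried away along a field line does not return to the HQ. In one dimension, exchange with opposite movers can bring it back, as in spin chains [18]. Here this takes a time of order $1/(\alpha_sT)$. Reversing a density wave with $q\gg m$ needs another hard exchange, which has probability $m^2/q^2$ up to logarithms. Returns thus affect only $q\sim m$.

They are negligible if the HQ has left its screening cloud in the meantime, that is, if $wm\gg\alpha_sT$. For smaller $w$ they may give a relative correction of order $1/L$ that has no Kondo enhancement. We have not computed it.

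## V. Results and discussions

We split $1+n=\tfrac12+\tfrac12\coth(\omega/2T)$. The second term gives the diffusion tensor,

$$\kappa^{ij}=\frac{\alpha_sC_F}{4\pi}\sum_\sigma\int d^2q\;\mathcal W(q)\,v_\perp q_x\coth\frac{\omega_\sigma}{2T}\;q_\sigma^iq_\sigma^j,\qquad q_\sigma=(q_x,q_y,\sigma\omega_\sigma). \tag{19}$$

The first term gives the drag,

$$F^x=-\frac{\alpha_sC_F}4\,I\,v_\perp,\qquad F^z=-\frac{\alpha_sC_F}4\,I\,\frac{v_\perp^2v_z}{1-v_z^2}. \tag{20}$$

The two radial moments that we need are evaluated in Appendix B:

$$\begin{aligned}I&=\int dq^2\,q^2\,\mathcal W=\sum_fm_f^2\,L_f\,\mathcal E(\xi_f),\\ J&=\int dq^2\,q^3\,\mathcal W=\sum_f\frac{m_f^2\sqrt{2\pi B_f}}{[1-\epsilon(L_f-1-\ln2)]^4},\end{aligned} \tag{21}$$

where

$$\mathcal E(\xi)=\frac{(1-\xi)^{-3}-1}{3\xi}=\frac{1-\xi+\xi^2/3}{(1-\xi)^3}. \tag{22}$$

Equation (19) covers the whole crossover in $r=v_\perp\sqrt{eB}/T$. For $r\ll1$ we expand the hyperbolic cotangent and find

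$$\kappa^{xx}=\kappa^{yy}=\kappa_0\equiv\frac{\alpha_sC_FT}2\,I,\qquad \kappa^{zz}=\frac{v_\perp^2\,\kappa_0}{1-v_z^2}, \tag{23}$$

while $\kappa^{xz}$ vanishes at this order. Then $F^x=-\kappa_0v_\perp/2T$, as the fluctuation-dissipation theorem requires.

For $r\gg L$, pair creation dominates and the hyperbolic cotangent becomes a sign function. The angular integrals of $|\cos\phi|^3$ and $|\cos\phi|\sin^2\phi$ are $8/3$ and $4/3$. Hence

$$\begin{gathered}\kappa^{xx}=2\kappa^{yy}=\kappa_1\equiv\frac{2\alpha_sC_F}{3\pi}\,v_\perp J,\\ \kappa^{xz}=\frac{v_\perp v_z}{1-v_z^2}\,\kappa_1,\qquad \kappa^{zz}=\frac{v_\perp^2(1+v_z^2)}{(1-v_z^2)^2}\,\kappa_1 .\end{gathered} \tag{24}$$

### Case I: $\mathbf v\parallel\mathbf B$

The factors $1-\sigma v_z$ of the two directions add up to 2, so the transverse coefficient does not depend on the velocity:

$$\kappa^\parallel_{TT}=\frac{\alpha_s^2C_FT}{2\pi}\sum_fB_f\,\big[L_f\,\mathcal E(\xi_f)+c\big]. \tag{25}$$

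Here $c=O(1)$ is the undetermined contribution of returning color. It is absent for $\sqrt{\alpha_s}\ll r\ll1$, where the formula holds with $c=0$ and relative error $O(1/L^2)$, apart from corrections in $r$.

At $\xi_f=0$ the bracket is $L_f+c$, whereas Refs. [3,4] give $L_f-1$. The shift by one unit comes from the residue in Eq. (7).

The first correction to the bracket is $N\alpha_sYL_f^2/2\pi$, and all higher terms are positive as well. The enhancement reaches $\mathcal E(1/2)=14/3$ at the edge of the weakly coupled range. The Born approximation is therefore not the leading term when $\ln(\sqrt{eB}/T)\sim1/(\alpha_sL)$, however small the coupling.

Equation (25) can be checked without Eq. (16). The force is $-\partial H/\partial\mathbf X$, and a magnetic translation connects neighboring orbitals with matrix element $\sqrt{B_f(j+1)/2}$. The force correlator then gives

$$\kappa_0=\frac{C_FT}{2\pi}\sum_fB_f\sum_j(j+1)(\lambda_j-\lambda_{j+1})^2 . \tag{26}$$

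By Eq. (12), the inner sum is $\alpha_s^2\sum_j(h_j-h_{j+1})(1-\epsilon h_j)^{-2}(1-\epsilon h_{j+1})^{-2}$. This is a Riemann sum for $\alpha_s^2\int_0^{L_f}dh\,(1-\epsilon h)^{-4}=\alpha_s^2L_f\mathcal E(\xi_f)$, up to a constant from the screened orbitals.

The quark contribution to $\kappa^\parallel_{LL}$ remains zero at order $\alpha_s^2TeB$, because $q_z=\sigma\omega_\sigma=0$. The anisotropy found in Refs. [3,5] is thus increased by the resummation.

### Case II: $\mathbf v\perp\mathbf B$

Since $q_z=\pm vq_x$ in every collision, $\kappa^\perp_{TL}=v^2\kappa^\perp_{LT}$ throughout the crossover. The other two coefficients are

$$(\kappa^\perp_{LT},\kappa^\perp_{TT})=\begin{cases}(\kappa_0,\ \kappa_0),& r\ll1,\\ (\kappa_1,\ \kappa_1/2),& r\gg L .\end{cases} \tag{27}$$

They join Case I as $v\to0$, without the $1/v$ terms of Ref. [5]. At $\epsilon=0$, Eq. (24) reproduces the vacuum broadening of Ref. [4].

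In the pair creation regime $Y=\ln(1/v)$. The enhancement $(1-\xi)^{-4}$ then depends on the velocity and not on the temperature, and it approaches 16 as $\xi\to1/2$. The drag in Eq. (20) is also no longer linear in the velocity, because $F^x/v$ grows with $\ln(1/v)$ until $v\sim T/\sqrt{eB}$.

These results are asymptotic. In the window $\alpha_seB\ll T^2\ll eB$ of Refs. [3–5], $\xi_f$ is $O(\alpha_sL^2)$ and is comparable to terms that we drop. There the new content is the screening constant and the dependence on the angle. At the fields reached in heavy ion collisions the logarithms are not large, so Eq. (18) should not be read as a quantitative prediction.

## VI. Summary and outlook

We have computed the scattering rate of a HQ on LLL quarks to all orders in the Kondo logarithm, including the first subleading order in $1/\ln(1/\alpha_s)$. The rate is the exactly screened Born rate multiplied by $[1-\epsilon h_f(q)]^{-4}$. It determines the drag and the full diffusion tensor for any longitudinal and small transverse velocity. Within the range where the light quarks are weakly coupled, thermal diffusion is enhanced by up to $14/3$ and diffusion by pair creation by up to 16.

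The constant $c$ for motion almost exactly along the field remains open, and requires the color dynamics of the LLL on the time scale $1/(\alpha_sT)$. A finite HQ mass would introduce the recoil energy as a further cutoff on the evolution. Beyond condition (5), the dynamical mass of the light quarks would have to be included.

## Appendix A: Soft gluon correction to the force correlator

We check the sign and size of Eq. (12) by a gauge-invariant calculation. Take a static HQ and the part of the force due to $\sigma=+$ quarks at a distance $b$, with $1/\sqrt{eB}\ll b\ll1/m$.

In Euclidean time, a weak field rotates the HQ color by $g\int A_4\,d\tau$. It rotates the light quark by $g\chi$, where $\chi=(\partial_\tau-i\partial_z)^{-1}(A_4-iA_z)$. The force correlator at time separation $\tau$ depends on the relative angle

$$\Theta=g\int_0^\tau d\tau'\,\big[A_4(\mathbf X)-\partial_{\tau'}\chi(\mathbf X+\mathbf b)\big].$$

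One gluon exchange multiplies the correlator by $1-\tfrac N2\langle\Theta^2\rangle$.

In momentum space the bracket is $A_4-e^{i\mathbf k\cdot\mathbf b}k_4(A_4-iA_z)/(k_4-ik_z)$. For $kb\ll1$ it reduces to $i(k_4A_z-k_zA_4)/(k_4-ik_z)$, which contains only the field strength. Using Eq. (6),

$$\langle\Theta^2\rangle=g^2\!\int\!\frac{d^4k}{(2\pi)^4}\,\frac{2(1-\cos k_4\tau)}{k_4^2}\Big\{U-\frac{2k_4^2}{k_\parallel^2}\big[UJ_0(kb)-W\,(1-J_0(kb))\big]\Big\}.$$

The first term is a self-energy linear in $\tau$, and it cancels when the correlator is normalized by the HQ propagator. In the rest we use

$$\int\frac{d^2k_\parallel}{(2\pi)^2}\,\frac{2(1-\cos k_4\tau)}{k_\parallel^2}=\frac Y\pi$$

for $\tau\sim1/\Lambda_*$. The correlator is therefore multiplied by

$$1+\frac{NY}\pi\,[V(b)-\Delta(b)],\qquad V(b)=2\alpha_sK_0(mb).$$

Equation (12) multiplies the squared force by $(1-NYV/4\pi)^{-4}=1+NYV/\pi+\dots$, in agreement. The term $\Delta$ is the square of the factor (15), to first order.

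## Appendix B: Sums over orbitals and radial moments

We start from

$$\int_0^\infty du\,e^{-u}u^{\nu-1}\mathcal L_j(u)=\Gamma(\nu)\,c_j(\nu),$$

where

$$c_j(\nu)=\prod_{l=1}^j\Big(1-\frac\nu l\Big)=1-\nu H_j+\frac{\nu^2}2\big(H_j^2-H_j^{(2)}\big)+\dots$$

and $H_j^{(2)}=\sum_{l\le j}l^{-2}$. The limit $\nu\to0$ gives $\int du\,e^{-u}(\mathcal L_j-1)/u=-H_j$. For $a=m^2/2B_f\to0$ we also have $\int du\,e^{-u}/(u+a)=L_f$. Together these give Eq. (10).

Completeness gives $\sum_jc_j(\nu)\mathcal L_j(u)=u^{\nu-1}/\Gamma(\nu)$. The sums here are Abel sums at $u>0$. Screening cuts them off smoothly at $j\sim1/a$, which changes them by a relative amount $O(a/u)$, up to logarithms. Expanding in $\nu$,

$$\sum_j\mathcal L_j=0,\qquad\sum_jH_j\mathcal L_j=-\frac1u,\qquad\sum_j\big(H_j^2-H_j^{(2)}\big)\mathcal L_j=\frac{2(\ln u+\gamma_E)}u .$$

Next we use $H_j^{(2)}=\zeta(2)+\int_0^1dp\,p^j\ln p/(1-p)$ and the generating function $\sum_jp^j\mathcal L_j=e^{-uz}/(1-p)$, where $z=p/(1-p)$. This gives

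$$\sum_jH_j^{(2)}\mathcal L_j=\int_0^\infty dz\,e^{-uz}\ln\frac z{1+z}=-\frac{\ln u+\gamma_E+e^uE_1(u)}u .$$

It follows that

$$\sum_jh_j\mathcal L_j=\frac1u,\qquad\sum_jh_j^2\mathcal L_j=\frac{2h}u,\qquad h=L_f+\tfrac12\big[\ln u+\gamma_E-e^uE_1(u)\big].$$

This $h$ equals Eq. (17) for $q\gg m$.

Now expand $\varphi(h_j)=h_j/(1-\epsilon h_j)$ about $h$. By the sums above, the zeroth and second moments of $h_j-h$ vanish, and the first is $1/u$. The higher moments are $O(1/u)$ with no factor $L$. For $u\sim1$ this holds because $h_j-h$ does not contain $L_f$. For $u\ll1$ it holds because $\mathcal L_j\to J_0(2\sqrt{ju})$ and $h_j-h\to-\ln(ju)-2\gamma_E$. Since $\varphi'''=O(\epsilon^2)$,

$$\sum_j\varphi(h_j)\,\mathcal L_j(u)=\frac{\varphi'(h)}u\,[1+O(\epsilon^2)],$$

which is Eq. (16).

For the moments, let $\Phi(h)=(1-\epsilon h)^{-4}$. Flavor $f$ contributes $m_f^2\int du\,e^{-u}\Phi(h_f)/(u+a)$ to $I$. We split the integral at $u_0$, with $a\ll u_0\ll1$.

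Below $u_0$ we have $du/(u+a)=dh_f$, which gives $\int_0^{\ln(u_0/a)}\Phi\,dh$. Above $u_0$ we compare with $\int_{u_0}^{e^{-\gamma_E}}(du/u)\,\Phi(\ln(u/a))$. The two integrals agree for constant $\Phi$, because $E_1(u_0)\simeq-\gamma_E-\ln u_0$. Their difference is therefore $\Phi'=O(\epsilon)$ times a convergent integral. The total is

$$\int_0^{L_f}\Phi\,dh+O(\epsilon)=L_f\,\mathcal E(\xi_f)+O(\epsilon).$$

The contribution to $J$ is $m_f^2\sqrt{2B_f}\int du\,u^{-1/2}e^{-u}\Phi(h_f)$. Up to $O(\epsilon^2)$ we may replace $h_f$ by its mean with this weight. The means of $\ln u+\gamma_E$ and $e^uE_1(u)$ are $-2\ln2$ and $2$. The mean of $h_f$ is thus $L_f-1-\ln2$, which completes Eq. (21).
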